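\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Coind}{\operatorname{Coind}_{\g_{\geq 0}}^{\g}}
\newcommand{\Lmax}{\Lambda^{\mathrm{max}}}

\title[Simple supermodules via Nakayama's lemma]{Simple supermodules over Lie superalgebras of type I via Nakayama's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Mazorchuk proved that, for a Lie superalgebra of type I with finite
dimensional odd part, tops of Kac modules parametrize all simple supermodules
by simple supermodules over the even part. We deduce this theorem, in full
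generality, from the Poincar\'e--Birkhoff--Witt theorem and the nilpotency of
the two odd components. The argument takes two paragraphs and exhibits the
inverse bijection. The companion classification by socles of coinduced modules
follows from it.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

For most Lie algebras, a list of all simple modules is out of reach, Block's work
\cite{Bl} on $\mathfrak{sl}(2)$ being the main exception. For a Lie superalgebra,
a realistic goal is therefore to describe simple supermodules in terms of simple
modules over the even part. In type I, Kac \cite{Ka} did this for finite
dimensional supermodules over the basic classical Lie superalgebras, using the
induced modules $K(V)$ which now carry his name. Gorelik \cite{Go} obtained a
reduction to the even part for strongly typical central characters. Chen and
Mazorchuk then settled the type I case with no restriction on the supermodules,
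see \cite[Theorem~A]{CM}.

{\bf Theorem A.} {\em Let $\g=\g_{-1}\oplus\g_0\oplus\g_1$ be a
$\mathbb{Z}$-graded Lie superalgebra with even part $\g_0$ and finite dimensional
odd part $\g_{-1}\oplus\g_1$. If $V$ is a simple $\g_0$-supermodule, then $K(V)$
has exactly one maximal submodule, and hence a simple top $L(V)$. Every simple
$\g$-supermodule is isomorphic to $L(V)$ for some simple $V$, and this $V$ is
unique up to isomorphism.}

The complete form of their result, \cite[Theorem~4.1]{CM}, has a second half.

{\bf Theorem A$'$.} {\em For $\g$ and $V$ as above, the supermodules $\Coind(V)$
and $K(V\otimes\Lmax(\g_{-1}^*))$ have isomorphic simple socles. Every simple
$\g$-supermodule is isomorphic to such a socle for some simple $V$, and this $V$
is unique up to isomorphism.}

There are two obstacles to the usual highest weight argument. First, $\g_0$ need
not contain a grading element, as $\mathfrak{psl}(n|n)$ shows, so submodules of
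$K(V)$ cannot be controlled by eigenvalues. Second, it is not clear in advance
that a simple $\g$-supermodule has any simple $\g_0$-submodule.

The proof in \cite{CM} gets around these by starting with Theorem~A$'$. A simple
supermodule is embedded into a coinduced module. The Bell--Farnsteiner theorem on
Frobenius extensions \cite{BF} identifies coinduced modules with Kac modules or
opposite Kac modules, whose socles are shown to be simple. Schur's lemma then gives
simplicity of the top of $K(V)$, and bijectivity is obtained by lifting simple
supermodules to the $\mathbb{Z}$-graded category. Socles and radicals of Kac
modules are studied further in \cite[Section~8]{CCM}. Later applications, such as
\cite{Xi,HLW}, quote the classification from \cite{CM}, and we know of no shorter
proof in the literature.

The purpose of this note is to prove Theorem~A directly, by looking at the
coinvariants $M/\g_{-1}M$. As $\g_{-1}$ acts nilpotently, these are non-zero
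whenever $M$ is. This form of Nakayama's lemma removes both obstacles:
\begin{itemize}
\item applied to quotients of $K(V)$, it forces all proper submodules into
$\g_{-1}K(V)$;
\item applied to a simple $\g$-supermodule $S$, it shows that the natural map
$S^{\g_1}\to S/\g_{-1}S$, which is onto on every non-zero $\g_0$-submodule, is an
isomorphism of simple $\g_0$-supermodules.
\end{itemize}
The proof of Theorem~A thus needs no coinduction, Frobenius extensions, opposite
Kac modules, Schur's lemma or graded lifts. The only result we quote is the
Poincar\'e--Birkhoff--Witt (PBW) theorem. Theorem~A$'$ becomes a short consequence.
The results of \cite{CM} on simplicity criteria and on rough structure (Theorem~B
there) are a separate matter and are not treated here.

The idea of comparing invariants of one nilpotent radical with coinvariants of the
opposite one is classical. The decomposition $S=S^{\g_1}\oplus\g_{-1}S$ with
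simple first summand is an analogue of Smith's theorem for finite groups of Lie
type in defining characteristic, see \cite{Sm} and also \cite{Ca,Ti}. For finite
dimensional graded algebras with triangular decomposition, the counterpart of
Theorem~A is due to Holmes and Nakano \cite{HN}, see also \cite{BT}. Our
contribution is to arrange the comparison so that it needs neither a chain
condition nor a grading on the module. The way we locate socles in
Subsection~\ref{s3.2} is that of \cite[Lemmata~3.1 and~3.2]{CM}; it is reproved
here and plays no role in Theorem~A.

Section~\ref{s2} fixes notation and records the nilpotency lemma. In
Section~\ref{s3} we prove Theorem~A, deduce Theorem~A$'$, and discuss the
hypotheses.

\section{Preliminaries}\label{s2}

\subsection{}\label{s2.1}
We work over $\mathbb{C}$ and fix $\g$ as in Theorem~A. In particular,
$[\g_0,\g_i]\subseteq\g_i$ and $[\g_i,\g_i]=0$, for $i=\pm1$. The Lie algebra
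$\g_0$ is arbitrary and may be infinite dimensional. Put
$\g_{\geq0}=\g_0\oplus\g_1$ and $U=U(\g)$. All submodules are
$\mathbb{Z}_2$-graded and all homomorphisms are even.

By the PBW theorem, see \cite[Chapter~6]{Mu}, we have
$U(\g_{-1})=\Lambda(\g_{-1})$, and multiplication gives linear isomorphisms
\begin{equation}\label{pbw}
\Lambda(\g_{-1})\otimes U(\g_{\geq0})\;\cong\;U\;\cong\;
U(\g_{\geq0})\otimes\Lambda(\g_{-1}).
\end{equation}

\subsection{Invariants and coinvariants}
Let $M$ be a $\g$-supermodule and $i=\pm1$. We write $M^{\g_i}$ for the space of
vectors killed by $\g_i$, and $\g_iM$ for the span of all $xm$ with $x\in\g_i$ and
$m\in M$. Both are $\g_0$-submodules of $M$, since $[\g_0,\g_i]\subseteq\g_i$.

\begin{lem}\label{nak}
If $M\neq0$, then $M^{\g_i}\neq0$ and $\g_iM\neq M$.
\end{lem}

\begin{proof}
Elements of $\g_i$ anticommute in $U$, so $\g_i^kM=0$ for $k>\dim\g_i$. This rules
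out $\g_iM=M$. The last non-zero term of the sequence
$M,\ \g_iM,\ \g_i^2M,\dots$ is contained in $M^{\g_i}$.
\end{proof}

\subsection{Kac modules}
Let $V$ be a $\g_0$-supermodule, viewed as a $\g_{\geq0}$-supermodule with
$\g_1V=0$. Its Kac module is $K(V)=U\otimes_{U(\g_{\geq0})}V$. By \eqref{pbw}, we
have $K(V)=\Lambda(\g_{-1})\otimes V$, where $\g_{-1}$ acts by left multiplication
and $\g_0$ acts as on a tensor product. Hence, as $\g_0$-supermodules,
\begin{equation}\label{split}
K(V)=V\oplus\g_{-1}K(V).
\end{equation}
If $M$ is a $\g$-supermodule and $W$ is a $\g_0$-submodule of $M^{\g_1}$, then
$u\otimes w\mapsto uw$ is a $\g$-homomorphism $K(W)\to M$ extending the inclusion
of $W$.

\section{Classification of simple supermodules}\label{s3}

\subsection{Tops of Kac modules}\label{s3.1}
We prove Theorem~A in the following form, which names the inverse bijection.

\begin{thm}\label{main}
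For a simple $\g_0$-supermodule $V$, the module $K(V)$ has a unique maximal
submodule. If $L(V)$ denotes the corresponding quotient, then
\[
V\mapsto L(V)\qquad\text{and}\qquad S\mapsto S^{\g_1}
\]
are mutually inverse bijections between isomorphism classes of simple
$\g_0$-supermodules and isomorphism classes of simple $\g$-supermodules.
\end{thm}

Each direction is handled by one lemma.

\begin{lem}\label{top}
Let $V$ be a simple $\g_0$-supermodule. Then $K(V)$ has a largest proper
submodule, and the quotient $L(V)$ by it satisfies $L(V)/\g_{-1}L(V)\cong V$.
\end{lem}

\begin{proof}
Write $K=K(V)$. By \eqref{split}, $\g_{-1}K$ is a maximal $\g_0$-submodule of $K$.
Let $N$ be a proper $\g$-submodule of $K$. Lemma~\ref{nak}, applied to $K/N$, gives
$N+\g_{-1}K\neq K$, so $N\subseteq\g_{-1}K$ by maximality. Therefore the sum $R$ of
all proper $\g$-submodules lies in $\g_{-1}K$, and is itself proper. For
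$L(V)=K/R$ we get $L(V)/\g_{-1}L(V)\cong K/\g_{-1}K\cong V$.
\end{proof}

\begin{lem}\label{inv}
Let $S$ be a simple $\g$-supermodule. Then the natural map
$\pi:S^{\g_1}\to S/\g_{-1}S$ is an isomorphism of simple $\g_0$-supermodules, and
$S$ is a quotient of $K(S^{\g_1})$.
\end{lem}

\begin{proof}
The source and the target of $\pi$ are non-zero by Lemma~\ref{nak}. Let $W$ be
\emph{any} non-zero $\g_0$-submodule of $S^{\g_1}$. The homomorphism $K(W)\to S$
is onto because $S$ is simple. By \eqref{split}, this gives $S=W+\g_{-1}S$, that is,
\[
\pi(W)=S/\g_{-1}S\neq0.
\]
So $\ker\pi$ cannot be such a $W$, which means that $\ker\pi=0$. Thus $\pi$ is
bijective, and the displayed equality now forces $W=S^{\g_1}$. Hence $S^{\g_1}$ is
simple and $K(S^{\g_1})$ maps onto $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The two lemmata show that both maps are well defined, that $L(S^{\g_1})\cong S$,
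and that $L(V)^{\g_1}\cong L(V)/\g_{-1}L(V)\cong V$.
\end{proof}

\subsection{Socles of induced and coinduced modules}\label{s3.2}
Recall that $\Coind(V)$ is the superspace of linear maps $f:U\to V$ satisfying
$f(pu)=pf(u)$, for $p\in U(\g_{\geq0})$ and $u\in U$, with the action
$(xf)(u)=f(ux)$. The variant with Koszul signs, also used in \cite{CM}, is
isomorphic to this one: multiply $f(u)$ by $(-1)^{\bar f\bar u}$, where the bar
denotes parity. The top exterior powers $\Lmax(\g_{-1})$ and $\Lmax(\g_{-1}^*)$ are
mutually dual one-dimensional $\g_0$-supermodules, both of parity $\dim\g_{-1}$
modulo $2$.

\begin{proof}[Proof of Theorem~A$'$]
Let $M$ be either $\Coind(V)$ or $K(V\otimes\Lmax(\g_{-1}^*))$. We first check that
$M^{\g_{-1}}\cong V$ as $\g_0$-supermodules.

In the first case, $M^{\g_{-1}}$ consists of those $f$ which vanish on $U\g_{-1}$.
By \eqref{pbw}, we have $U=U(\g_{\geq0})\oplus U\g_{-1}$ as left
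$U(\g_{\geq0})$-modules. So $f\mapsto f(1)$ is a bijection $M^{\g_{-1}}\to V$. It is
even, and it is $\g_0$-linear since $(xf)(1)=f(x)=xf(1)$ for $x\in\g_0$. In the
second case, the elements of $\Lambda(\g_{-1})$ killed by left multiplication with
$\g_{-1}$ are exactly those of top degree, whence
\[
M^{\g_{-1}}=\Lmax(\g_{-1})\otimes V\otimes\Lmax(\g_{-1}^*)\cong V.
\]

By Lemma~\ref{nak}, every non-zero submodule of $M$ meets the simple
$\g_0$-supermodule $M^{\g_{-1}}$ non-trivially, and so contains it. Hence
$UM^{\g_{-1}}$ is the smallest non-zero submodule of $M$. Consequently, $\Soc(M)$
is simple and $\Soc(M)^{\g_{-1}}\cong V$.

Our hypotheses are symmetric in $\g_1$ and $\g_{-1}$. Theorem~\ref{main}, applied
to the reversed grading, says that $S\mapsto S^{\g_{-1}}$ is a bijection from
isomorphism classes of simple $\g$-supermodules to those of simple
$\g_0$-supermodules. For both choices of $M$, we have just shown that
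$V\mapsto\Soc(M)$ is its inverse. This proves all claims.
\end{proof}

\subsection{Remarks and an example}\label{s3.3}

\begin{rem}
The $\mathbb{Z}$-gradability of simple supermodules, which is a step of the proof
in \cite{CM}, can be read off afterwards. Grade $K(V)$ by placing
$\Lambda^k(\g_{-1})\otimes V$ in degree $-k$, and let $R$ be as in the proof of
Lemma~\ref{top}. The homogeneous components of elements of $R$ span a
$\g$-submodule which lies in $\g_{-1}K(V)$, and hence in $R$. So $R$ is graded,
and therefore so is $L(V)$.
\end{rem}

\begin{rem}
Subsection~\ref{s3.1} uses very little about $U$. Let $A$ be a ring with subrings
$B^{\pm}=T\oplus J^{\pm}$, where $T$ is a common subring and $J^{\pm}$ is a
nilpotent two-sided ideal of $B^{\pm}$. Assume that multiplication
$B^-\otimes_TB^+\to A$ is bijective. For a $T$-module $V$, put
$K(V)=A\otimes_{B^+}V$, with $J^+V=0$. Then
$K(V)=B^-\otimes_TV=V\oplus J^-K(V)$, and Lemma~\ref{nak} holds for $J^{\pm}$. The
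proof of Theorem~\ref{main} thus applies word for word, with $A$, $T$, $J^{\pm}$ in
place of $\g$, $\g_0$, $\g_{\pm1}$. It gives a bijection between isomorphism classes
of simple $T$-modules and of simple $A$-modules. This includes the parametrization
in \cite{HN}, and requires no finiteness condition on $T$ and no ground field.
\end{rem}

\begin{example}
Theorem~A fails if the odd part is allowed to be infinite dimensional. Let $\g_0$
be spanned by a central element $z$, and let $\g_1$ and $\g_{-1}$ have bases
$x_1,x_2,\dots$ and $y_1,y_2,\dots$, with $[x_i,y_j]=\delta_{ij}z$. On
$S=\Lambda(\g_1)$, let $x_i$ act by left multiplication, $y_i$ as
$\partial/\partial x_i$ and $z$ as the identity. This supermodule is simple, as
every non-zero element can be differentiated to a non-zero constant and $1$
generates $S$. Each element of $S$ involves only finitely many $x_i$, so
$S^{\g_1}=0$. Therefore $S$ is not a quotient of any Kac module.
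\end{example}

\end{document}
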